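\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist{nolistsep}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\newtheorem*{thmA}{Theorem \ref{thm:linear}}
\newtheorem*{thmB}{Theorem \ref{thm:explicit}}
\newtheorem*{thmC}{Theorem \ref{thm:approx}}
\newtheorem*{thmD}{Theorem \ref{thm:limits}}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\sd}{\mathbin{\Delta}}
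\DeclareMathOperator{\ci}{ci}
\DeclareMathOperator{\lev}{lev}

\begin{document}

\title{Lattice Cycle Bases of an Undirected Graph in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The 0/1-incidence vectors of the cycles of a connected graph with $n$ vertices and $m$ edges generate a lattice. Averkov, Chavez, De Loera and Gillespie showed how to choose a basis of this lattice among the cycles in time $O(mn)$. We determine the worst-case complexity of this task. A basis described relative to any given spanning tree can be found in time $O(m)$, and writing out a basis edge by edge takes time $\Theta(m+n^2)$. We also give a randomized algorithm whose expected output length and running time are within a factor $O(\log n)$ of the optimum on every graph. Finding a shortest basis exactly is NP-hard, and the largest ratio between the lengths of shortest bases over $\Z$ and over $\Q$ is $\Theta(\log n)$.
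\end{abstract}

\section{Introduction}
\label{sec:intro}

Cycle bases give compact descriptions of all the cycles of a graph. For the binary cycle space and for the space of oriented cycles, much is known about how short a basis can be and how quickly it can be found; see \cite{survey,RL}. Problems about covering edges by cycles with prescribed multiplicities lead to a different object, in which unoriented cycles are added over the integers \cite{Goddyn}. This paper addresses the questions of length and running time in that setting.

Throughout, $G=(V,E)$ is a connected undirected graph with $n\ge2$ vertices and $m$ edges, possibly with loops and parallel edges. A \emph{cycle} is the edge set of a connected 2-regular subgraph, and $\chi_A\in\Z^E$ is the incidence vector of $A\subseteq E$. The \emph{cycle lattice} $L(G)$ is the subgroup of $\Z^E$ generated by the incidence vectors of cycles. A family of cycles is a \emph{lattice cycle basis} if its vectors form a basis of $L(G)$, and a \emph{rational cycle basis} if they form a basis of the $\Q$-span of $L(G)$.

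Given positive rational edge weights $w$, let $\ell_\Z(G,w)$ and $\ell_\Q(G,w)$ be the least total weights of these two kinds of bases. Thus $\ell_\Q\le\ell_\Z$. For unit weights we omit $w$ and speak of \emph{length}.

Two non-bridge edges belong to the same \emph{series class} if they lie in the same cycles. We start from the following description of the lattice \cite[Cor.~3.2]{ACDG}; see also \cite{Goddyn}.

\begin{proposition}
\label{prop:lattice}
For any graph $H$, an integer vector $x$ belongs to $L(H)$ if and only if it vanishes on bridges, it is constant on series classes, and the edges where it is odd form a subgraph with all degrees even. In particular, the rank $r(H)$ of $L(H)$ is the number of series classes.
\end{proposition}

Fleiner, Hochst\"attler, Laurent and Loebl \cite{FHLL} proved that in a binary matroid with no dual Fano minor, the fundamental circuits of any base extend to a lattice basis made of cycles of the matroid. See \cite{LM} for related results on graphs. The main algorithmic theorem of Averkov, Chavez, De Loera and Gillespie \cite[Thm.~2]{ACDG} constructs a lattice cycle basis of a graph in time $O(mn)$, with cycles of length at most twice the diameter of a chosen spanning tree. We know of no earlier improvement to this running time, and of no earlier guarantee relative to a shortest basis.

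\subsection*{Our Contributions}

Following \cite{ACDG}, a lattice cycle basis is \emph{semi-fundamental} with respect to a spanning tree $T$ if it contains the fundamental cycles of $T$ and each of its other members is the symmetric difference of two of them. Such a basis is specified by a list of at most $n-1$ pairs of non-tree edges. Our first result finds this list in linear time.

\begin{theorem}
\label{thm:linear}
For any spanning tree $T$ of $G$, the list of pairs of a semi-fundamental lattice cycle basis can be computed deterministically in time $O(m)$. Any cycle of the basis can then be written out in time proportional to its length.
\end{theorem}

If every cycle must be written out, the total length of the basis matters, and the answer is different.

\begin{theorem}
\label{thm:explicit}
A lattice cycle basis of total length at most $2m+2(n-1)(n-2)$ can be written out deterministically in time $O(m+n^2)$. For all $n\ge3$ and $m\ge2n$, some graph has $\ell_\Q(G)\ge 2m+(n-1)(n-2)$. For all even $n\ge6$, some simple cubic graph has $\ell_\Q(G)\ge n^2/4$.
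\end{theorem}

Theorems \ref{thm:linear} and \ref{thm:explicit} settle the worst case for both forms of output. Many sparse graphs, however, have bases of length far below $n^2$. Our main result adapts to the individual graph.

\begin{theorem}
\label{thm:approx}
There is a randomized polynomial-time algorithm which, given $G$ and $w$, always returns a lattice cycle basis, and the expected weight of this basis is $O(\ell_\Q(G,w)\log n)$. For unit weights it writes out the basis in expected time $O(m+\ell_\Q(G)\log n)$.
\end{theorem}

Reading $G$ and writing any basis takes $\Omega(m+\ell_\Z(G))$ steps, so this running time is within a factor $O(\log n)$ of the best possible on every input. The next result shows that the comparison with $\ell_\Q$ is sharp, and that exact minimization is intractable.

\begin{theorem}
\label{thm:limits}
For infinitely many $n$ there is a graph with $\ell_\Z(G)=\Omega(\ell_\Q(G)\log n)$. Deciding whether $\ell_\Z(G)$ is at most a given integer is NP-complete, even for simple bipartite graphs.
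\end{theorem}

We do not settle whether $\ell_\Z$ can be approximated within a constant factor.

The tool behind Theorems \ref{thm:explicit} and \ref{thm:approx} is Proposition \ref{prop:extension}. It completes any weakly fundamental basis of the binary cycle space to a lattice cycle basis, and each added cycle lies in the symmetric difference of two given ones. Like the construction by topological extensions in \cite{ACDG}, it produces nested bases for a growing sequence of graphs. Here the edges may arrive in any order, with no connectivity requirement, and this freedom lets us keep the cycles short.

Section \ref{sec:prelim} collects background. Section \ref{sec:bases} proves Theorems \ref{thm:linear}, \ref{thm:explicit} and \ref{thm:approx}, and Section \ref{sec:limits} proves Theorem \ref{thm:limits}. Section \ref{sec:hulls} transfers the results to coefficients in a field.

\section{Preliminaries}
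\label{sec:prelim}

\subsection{Graph Theory}

We use standard facts from \cite[Sec.~1.9]{Diestel}. An edge set is \defn{even} if all its degrees are even, or equivalently if it is a disjoint union of cycles. Under symmetric difference, the even sets form the \defn{binary cycle space}, of dimension $\beta=m-n+1$. Its orthogonal complement consists of the \defn{cuts} $\delta(X)$, where $\delta(X)$ is the set of edges with exactly one end in $X\subseteq V$. If $d$ edges join $X\cap Y$ to $V\setminus(X\cup Y)$, then
\begin{equation}
\label{eq:cuts}
|\delta(X\setminus Y)|+|\delta(Y\setminus X)|=|\delta(X)|+|\delta(Y)|-2d.
\end{equation}
For a spanning tree $T$ and an edge $e\notin T$, let $P_e$ be the path in $T$ between the ends of $e$. The \defn{fundamental cycle} of $e$ is $\ci(e,T)=P_e\cup\{e\}$.

\begin{definition}
A sequence of cycles $Z_1,\dots,Z_\beta$ is a \defn{weakly fundamental basis} if each $Z_j$ has an edge $e_j$, its \defn{pivot}, which lies in no earlier cycle of the sequence.
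\end{definition}

The pivots show that such a sequence is a basis of the binary cycle space. We write $H_j=(V,Z_1\cup\dots\cup Z_j)$ and $r_j=r(H_j)$, and regard $L(H_j)$ as a subgroup of $\Z^E$. The graph $H_\beta$ is $G$ without its bridges, so $L(H_\beta)=L(G)$. The \defn{signature} $\sigma(f)\in\F_2^\beta$ of an edge $f$ is the word whose $i$th letter is $1$ exactly when $f\in Z_i$. Its prefix of length $j$ is denoted $\sigma_j(f)$.

\begin{lemma}
\label{lem:signatures}
The cycles $Z_1,\dots,Z_j$ span the binary cycle space of $H_j$. The series classes of $H_j$ are the sets of edges with a common nonzero value of $\sigma_j$. A set $F$ of edges of $H_j$ is a cut of $H_j$ if and only if $\sum_{f\in F}\sigma_j(f)=0$.
\end{lemma}

\begin{proof}
Write a nonempty even set of $H_j$ as a sum of cycles $Z_i$. If $i$ is the largest index used, then the set contains $e_i$, so $i\le j$. This proves the first assertion. The other two follow, since being in series and being orthogonal to all even sets can both be tested on a spanning family.
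\end{proof}

\subsection{Computational Model}

We use a random access machine with words of $\Theta(\log m)$ bits. In the randomized algorithm, drawing a uniform integer or a truncated exponential variable counts as one step.

After linear preprocessing of a rooted tree, lowest common ancestors can be found in constant time \cite{HT}. The same then holds for distances, and for the \defn{median} of three vertices, which is the deepest of their pairwise lowest common ancestors. Any tree path can be listed in time proportional to its length. We also need the following standard use of disjoint set union.

\begin{lemma}
\label{lem:paint}
Suppose we are given a rooted tree on $n$ vertices and a list of $k$ paths, each specified by a vertex and one of its ancestors. In time $O(n+k)$ one can find, for every tree edge, the first path of the list containing it, if there is one.
\end{lemma}

\begin{proof}
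Process the paths in order, maintaining the components formed by the edges labelled so far, each with its top vertex. For the current path, find the top vertex of the component of its lower end. If this vertex is strictly below the upper end, label the edge above it with the current path, merge the two components, and repeat. This makes $O(n+k)$ union and find operations, with all unions along edges of a tree known in advance. Gabow and Tarjan \cite{GT} perform such a sequence in time $O(n+k)$.
\end{proof}

\section{Bases of the Cycle Lattice}
\label{sec:bases}

Section \ref{sec:linear} treats bases described by a spanning tree. Section \ref{sec:extension} gives the extension procedure and applies it to the worst case. Section \ref{sec:short} applies it to a random hierarchy of subgraphs.

\subsection{Semi-fundamental Bases in Linear Time}
\label{sec:linear}

Fix a spanning tree $T$. For an edge $f$, let $N(f)$ be the set of non-tree edges $e$ with $f\in\ci(e,T)$. The series classes are the sets of edges with a common nonempty value of $N$. Exactly $\beta$ classes have $|N|=1$, one for each non-tree edge. The remaining classes lie in $T$, and we call them and their edges \defn{shared}. For a shared edge $t$, define the path
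\[
U(t)=\bigcap_{e\in N(t)}P_e=\{t'\in T: N(t')\supseteq N(t)\}.
\]
Two shared edges $t,t'$ are in series if and only if $U(t)=U(t')$.

The idea of completing the fundamental cycles through their pairwise intersections comes from \cite{FHLL,ACDG}. We use it in the following form, in which the pairs can be chosen independently of each other.

\begin{lemma}
\label{lem:pairs}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $W$ be a set of at least two non-tree edges whose paths have an edge in common. Then $P_e\cap P_f=\bigcap_{g\in W}P_g$ for some distinct $e,f\in W$.
\item For one edge $t$ in each shared class, choose distinct $e,f$ with $P_e\cap P_f=U(t)$. The resulting cycles $\ci(e,T)\sd\ci(f,T)$ and the fundamental cycles form a lattice cycle basis.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $x,y$ be the ends of the common subpath. Write $e\sim_x f$ if $e=f$ or if $P_e$ and $P_f$ continue beyond $x$ along the same edge, and define $\sim_y$ likewise. Each of these equivalence relations on $W$ has at least two classes, and we need a pair inequivalent under both. Take $e\not\sim_x f$. If $e\not\sim_y f$ we are done. Otherwise take $g$ outside their common $\sim_y$-class. At least one of $e,f$ is also $\sim_x$-inequivalent to $g$.

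(ii) Each symmetric difference is a cycle, because the two fundamental cycles meet in a path with at least one edge. The family has $r(G)$ members, so it suffices to show that the lattice $\Lambda$ which it generates is $L(G)$. We have
\[
2\chi_{U(t)}=\chi_{\ci(e,T)}+\chi_{\ci(f,T)}-\chi_{\ci(e,T)\sd\ci(f,T)}\in\Lambda.
\]
The set $U(t)$ consists of the class of $t$ and of shared classes with larger $|N|$. Downward induction on $|N|$ gives $2\chi_K\in\Lambda$ for every shared class $K$.

Now let $x\in L(G)$ and put $x'=x-\sum_{e\notin T}x_e\chi_{\ci(e,T)}$. This lattice vector vanishes outside $T$, so it is supported on the shared classes. The edges where it is odd form an even subset of $T$, which must be empty. Hence $x'$ is an integer combination of the vectors $2\chi_K$, and $x\in\Lambda$.
\end{proof}

The sets $N(t)$ are too large to list, so we replace them by subsets of bounded size. Root $T$ and identify the vertices with their preorder numbers. The vertices below a tree edge $t$ then form an interval $S_t$. Denote the ends of a non-loop edge $e\notin T$ by $a_e<b_e$. For $e\in N(t)$, exactly one end lies in $S_t$. Call it the \emph{inner} end, and call the other the \emph{outer} end.

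Split $N(t)$ into $N_a(t)$ and $N_b(t)$, according to whether $a_e$ or $b_e$ is inner. Fix two total orders on the non-loop edges outside $T$, one sorted by $a_e$ and one by $b_e$. Let $W(t)$ consist of the first and last members, in each order, of each nonempty set among $N_a(t)$ and $N_b(t)$. If $t$ is shared, then $2\le|W(t)|\le8$.

\begin{lemma}
\label{lem:witness}
For every shared edge $t$, we have $U(t)=\bigcap_{e\in W(t)}P_e$.
\end{lemma}

\begin{proof}
Suppose that $t'\ne t$ lies on $P_e$ for all $e\in W(t)$. The intervals $S_t$ and $S_{t'}$ are nested or disjoint. For $e\in N(t)$, the condition $t'\in P_e$ takes the following form.
\begin{itemize}
\item If $S_{t'}\subset S_t$, it says that the inner end lies in $S_{t'}$.
\item If $S_{t'}\cap S_t=\emptyset$, it says that the outer end lies in $S_{t'}$.
\item If $S_{t'}\supset S_t$, it says that $b_e>\max S_{t'}$ when $e\in N_a(t)$, and that $a_e<\min S_{t'}$ when $e\in N_b(t)$.
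\end{itemize}
On each of $N_a(t)$ and $N_b(t)$, the condition therefore confines one fixed coordinate, $a_e$ or $b_e$, to an interval. It holds at the extreme values of that coordinate, so it holds throughout the set. Thus $t'\in U(t)$. The other inclusion follows from $W(t)\subseteq N(t)$.
\end{proof}

\begin{thmA}
For any spanning tree $T$ of $G$, the list of pairs of a semi-fundamental lattice cycle basis can be computed deterministically in time $O(m)$. Any cycle of the basis can then be written out in time proportional to its length.
\end{thmA}

\begin{proof}
Compute the two orders by bucket sort. We have $e\in N_a(t)$ exactly when $t$ lies on the path from $a_e$ up to the lowest common ancestor of $a_e$ and $b_e$, and similarly for $N_b(t)$. Eight applications of Lemma \ref{lem:paint} therefore compute all sets $W(t)$. The shared edges are those with $|W(t)|\ge2$.

Let $e,f\in W(t)$ be distinct, with inner ends $x,x'$ and outer ends $y,y'$. The path $P_e\cap P_f$ runs from the median of $x,x',y$ to the median of $x,y,y'$, so its ends and length are found in constant time. For each shared $t$, choose the pair for which this path is shortest. By Lemmas \ref{lem:pairs}(i) and \ref{lem:witness}, the path is then $U(t)$.

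Radix sort the shared edges by the unordered pair of ends of $U(t)$, and keep one edge for each value. This keeps one edge from each shared class, so Lemma \ref{lem:pairs}(ii) applies. The total time is $O(m)$. The cycle belonging to a chosen pair consists of $e$, $f$, and the tree paths from $x$ to $x'$ and from $y$ to $y'$. It can be listed in time proportional to its length, as can each fundamental cycle.
\end{proof}

\subsection{Lattice Cycle Bases by Weakly Fundamental Extension}
\label{sec:extension}

Fix a weakly fundamental basis $Z_1,\dots,Z_\beta$, and let $\Sigma$ consist of the signatures of all edges and the zero word. A word $p$ \defn{branches} if both $p0$ and $p1$ are prefixes of words in $\Sigma$. The zero word of length $j-1$ always branches, because $\sigma_j(e_j)=0\cdots01$. We produce cycles in steps $j=1,\dots,\beta$.

\begin{quote}
\textbf{Step $j$.} List the branching words of length $j-1$ in lexicographic order as $p_0,p_1,\dots,p_\nu$, so that $p_0=0$. For $1\le s\le\nu$, let $i(s)$ be the first position where $p_{s-1}$ and $p_s$ differ, and let $Y_s$ be any cycle through $e_j$ contained in $Z_{i(s)}\sd Z_j$. Output $Z_j,Y_1,\dots,Y_\nu$.
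\end{quote}

The cycle $Y_s$ exists because $Z_{i(s)}\sd Z_j$ is an even set containing $e_j$. Correctness rests on the following property of the branching words.

\begin{lemma}
\label{lem:independent}
In step $j$, for every $i<j$, the distinct nonzero words among the length-$i$ prefixes of $p_1,\dots,p_\nu$ are linearly independent over $\F_2$.
\end{lemma}

\begin{proof}
Assume $\nu\ge1$, and write $e=e_j$. For $1\le s\le\nu$, choose edges $f_s,g_s$ with
\begin{equation}
\label{eq:fg}
\sigma_j(f_s)=p_s1,\qquad \sigma_j(g_s)=p_s0.
\end{equation}
Let $H$ be the component of $H_j$ containing $e$. It contains $f_s$, which lies on $Z_j$, and it contains $g_s$, which lies on an earlier cycle together with $f_s$. By Lemma \ref{lem:signatures}, the set $\{e,f_s,g_s\}$ is a cut. If $u,v$ are the ends of $e$, we can write this cut as $\delta(X_s)$ in $H$, with $u\in X_s$ and $v\notin X_s$.

We claim that the distinct sets $X_1,\dots,X_\nu$ form a chain under inclusion. The $2\nu+1$ edges $e,f_s,g_s$ have distinct nonzero values of $\sigma_j$, so a nonempty cut made of these edges has at least three members. If $X_a\setminus X_b$ and $X_b\setminus X_a$ were both nonempty, each would define such a cut, since $H$ is connected. But $e$ joins $X_a\cap X_b$ to the complement of $X_a\cup X_b$, so \eqref{eq:cuts} bounds the total size of these two cuts by $3+3-2=4$. This proves the claim.

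A cycle $C$ of $H_{j-1}$ avoids $e$ and contains both or neither of $f_s,g_s$. It therefore contains $g_s$ exactly when it has vertices in both $X_s$ and $V(H)\setminus X_s$. Consequently,
\begin{equation}
\label{eq:interval}
X_a\subset X_b\subset X_c\ \text{ and }\ g_a,g_c\in C\quad\Longrightarrow\quad g_b\in C.
\end{equation}

Suppose now that the words $\sigma_i(g_s)$, for $s$ in a nonempty set $I$, are distinct and nonzero and have sum zero. Then $|I|\ge3$. Let $X_a$ and $X_b$ be the smallest and second smallest of the sets indexed by $I$. The two words $\sigma_i(g_a)$ and $\sigma_i(g_b)$ are linearly independent, so some sum of cycles among $Z_1,\dots,Z_i$ contains $g_a$ and avoids $g_b$. Some cycle $C$ of $H_i$ therefore does the same. By Lemma \ref{lem:signatures}, $\{g_s:s\in I\}$ is a cut of $H_i$, so $C$ contains a second edge $g_c$ with $c\in I\setminus\{a,b\}$. This contradicts \eqref{eq:interval}.
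\end{proof}

\begin{lemma}
\label{lem:unimodular}
In step $j$, let $c_i\in\{0,1\}^\nu$ list the $i$th letters of $p_1,\dots,p_\nu$. Then $c_{i(1)},\dots,c_{i(\nu)}$ is a basis of $\Z^\nu$.
\end{lemma}

\begin{proof}
Identify $\Z^\nu$ with the integer vectors on $\{0,\dots,\nu\}$ that vanish at $0$. Partition $\{0,\dots,\nu\}$ into blocks according to the length-$i$ prefix of $p_s$, and let $M_i\subseteq\Z^\nu$ consist of the vectors constant on these blocks. Then $M_0=0$ and $M_{j-1}=\Z^\nu$.

Passing from $i-1$ to $i$ splits at most one block. Otherwise there would be four distinct prefixes $q0,q1,q'0,q'1$, and the nonzero ones among them would sum to zero, contrary to Lemma \ref{lem:independent}.

Suppose that position $i$ splits a block, and let $B$ be the part of that block with $i$th letter $1$. Then $M_i=M_{i-1}\oplus\Z\chi_B$ and $c_i-\chi_B\in M_{i-1}$. It follows that the vectors $c_i$ at the splitting positions form a basis of $\Z^\nu$. In particular, there are $\nu$ such positions. Blocks are intervals by the lexicographic ordering, so a splitting position $i$ equals $i(s)$ for $s=\min B$. Hence the splitting positions are exactly $i(1),\dots,i(\nu)$.
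\end{proof}

\begin{proposition}
\label{prop:extension}
For every $j$, the cycles output in steps $1,\dots,j$ form a lattice cycle basis of $H_j$. In particular, step $j$ outputs $r_j-r_{j-1}$ cycles, and the whole output is a lattice cycle basis of $G$. The procedure takes time $O(m+\sum_j|Z_j|)$, plus $O(|Z_{i(s)}|+|Z_j|)$ for each cycle $Y_s$ of each step $j$.
\end{proposition}

\begin{proof}
We use induction on $j$, starting from $L(H_0)=0$. With $e=e_j$ and $f_s,g_s$ as in \eqref{eq:fg}, define $\varphi:L(H_j)\to\Z^{\nu+1}$ by
\[
\varphi_0(x)=x_e,\qquad \varphi_s(x)=\tfrac12\,(x_e+x_{g_s}-x_{f_s})\quad(1\le s\le\nu).
\]
These values are integers because $\{e,f_s,g_s\}$ is a cut of $H_j$.

The edges of $H_j$ outside $H_{j-1}$ form the series class of $e$. Each series class of $H_{j-1}$ either remains a series class of $H_j$, or is the union of the classes of $f_s$ and $g_s$ for some $s$. Proposition \ref{prop:lattice} thus gives $\ker\varphi=L(H_{j-1})$. It remains to show that the new cycles map to a basis of $\Z^{\nu+1}$.

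The cycle $Z_j$ contains every $f_s$ and no $g_s$, so it maps to $(1,0)$. Let $i<j$, and let $Y\subseteq Z_i\sd Z_j$ be a cycle through $e$. Both $Y$ and $Z_i\sd Z_j$ meet the cut $\{e,f_s,g_s\}$ in exactly two edges, and hence in the same two. So $Y$ contains $g_s$ if $g_s\in Z_i$, and contains $f_s$ otherwise. This means that $\varphi(\chi_Y)=(1,c_i)$. By Lemma \ref{lem:unimodular}, the vectors $(1,0),(1,c_{i(1)}),\dots,(1,c_{i(\nu)})$ form a basis, which completes the induction.

For the implementation, add to $E$ a dummy element with zero signature. Start from the partition with one part, and refine it by $Z_1,\dots,Z_\beta$ in turn. With linked lists, the $j$th refinement takes time $O(|Z_j|)$. Record the history as a binary tree: a part split by $Z_j$ is a node with label $j$, whose left child is its subset outside $Z_j$. This tree has $O(m)$ nodes. The nodes with label $j$, from left to right, correspond to $p_0,\dots,p_\nu$, and one traversal lists them for all $j$. The index $i(s)$ is the label of the lowest common ancestor of the nodes for $p_{s-1}$ and $p_s$. Finally, $Y_s$ is found by a graph search in $Z_{i(s)}\sd Z_j$.
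\end{proof}

For the worst-case bound we need a weakly fundamental basis of length $O(m+n^2)$ that can be computed equally fast. A quadratic length bound for binary cycle bases of simple graphs appears in \cite{ELR}. The direct construction below suffices here.

\begin{thmB}
A lattice cycle basis of total length at most $2m+2(n-1)(n-2)$ can be written out deterministically in time $O(m+n^2)$. For all $n\ge3$ and $m\ge2n$, some graph has $\ell_\Q(G)\ge 2m+(n-1)(n-2)$. For all even $n\ge6$, some simple cubic graph has $\ell_\Q(G)\ge n^2/4$.
\end{thmB}

\begin{proof}
Number the vertices in preorder along a spanning tree $T$, and begin a list of cycles with the loops. For $v=2,\dots,n$, let $f_1,\dots,f_d$ be the edges joining $v$ to earlier vertices, sorted so that their other ends satisfy $u_1\le\dots\le u_d$. Here $d\ge1$. For $i=2,\dots,d$, append the cycle formed by $f_{i-1}$, $f_i$, and the tree path from $u_{i-1}$ to $u_i$. This path uses only vertices before $v$. The list has $\beta$ cycles, and it is weakly fundamental, with the loops and the edges $f_i$ for $i\ge2$ as pivots.

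For fixed $v$, a tree edge $t$ lies on at most two of these paths, because $S_t$ is an interval. The paths therefore have total length at most $2(v-2)$. So the list has length at most $2\beta+(n-1)(n-2)$, and after a radix sort of the edges it is computed in time $O(m+n^2)$. Proposition \ref{prop:extension} adds $r(G)-\beta\le n-1$ cycles, each of length at most $n$ and each in time $O(n)$. The total length is at most
\[
2(m-n+1)+(n-1)(n-2)+n(n-1)=2m+2(n-1)(n-2).
\]

For the first lower bound, double every edge of an $n$-cycle, and add $m-2n$ further edges parallel to one of the pairs. The graph is 3-edge-connected, so $r(G)=m$. Every cycle has length $2$ or $n$. For each of the other $n-1$ pairs $\{f,g\}$, all cycles of length $2$ satisfy $x_f=x_g$. A rational cycle basis thus has at least $n-1$ cycles of length $n$, which gives the bound.

For the second, take the prism formed by two cycles of length $k=n/2$, with corresponding vertices joined. Again $r(G)=m$. There are $k$ pairs $\{f,g\}$ of corresponding edges on the two cycles, and any two of these pairs together form a cut. A cycle with $x_f\ne x_g$ on one pair therefore meets every pair, and has length at least $k$. A rational cycle basis needs at least $k$ such cycles.
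\end{proof}

\subsection{Lattice Cycle Bases of Nearly Minimum Weight}
\label{sec:short}

Because the bases in Proposition \ref{prop:extension} are nested, they can be compared with an arbitrary rational cycle basis. For a cycle $C$, let $j(C)$ be the least $j$ such that $C$ lies in $H_j$.

\begin{lemma}
\label{lem:charge}
Let $D_1\le\dots\le D_\beta$ satisfy $w(Z_j)\le D_j$, and put $D=\sum_j(r_j-r_{j-1})D_j$. The basis of Proposition \ref{prop:extension} has weight at most $2D$, and for unit weights it is computed from $Z_1,\dots,Z_\beta$ in time $O(m+D)$. Moreover, every rational cycle basis $\cO$ satisfies
\[
D\le\sum_{C\in\cO}D_{j(C)}.
\]
\end{lemma}

\begin{proof}
The bounds on weight and time follow from $w(Z_i)+w(Z_j)\le2D_j$ for $i<j$. For the last assertion, linear independence shows that at most $r_j$ members of $\cO$ lie in $H_j$. So the $a$th smallest of the numbers $j(C)$ is at least the first index $j$ with $r_j\ge a$. Summing the corresponding values $D_j$ over $a=1,\dots,r(G)$ gives the inequality.
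\end{proof}

We now choose the subgraphs $H_j$ at random, so that every light cycle tends to appear early. The algorithm will not need to know $\cO$.

Assume for the moment that $G$ has no loops and that all weights are at least $1$. Put $R_k=8^k$, and let $h$ be the least integer with $R_h\ge n\max_e w(e)$. A \defn{hierarchy} is a sequence of partitions $\cP_0,\dots,\cP_h$ of $V$ with the following properties. Each partition refines the next, $\cP_0$ consists of singletons, and $\cP_h=\{V\}$. Each $X\in\cP_k$ has a \emph{center} from which all its vertices are within distance $R_k$ in the induced graph $G[X]$. The \defn{level} $\lev(e)$ of an edge is the least $k$ such that $w(e)\le R_k$ and both ends of $e$ lie in one part of $\cP_k$.

Random hierarchies of this kind, with distances measured inside the parts, were constructed by Abraham, Bartal and Neiman \cite{ABN}. We include a proof of the version below because we need its running time. It combines the truncated exponential radii of Bartal \cite{Bartal}, the random order of centers of C\u{a}linescu, Karloff and Rabani \cite{CKR}, and the telescoping argument of Fakcharoenphol, Rao and Talwar \cite{FRT}.

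\begin{lemma}
\label{lem:hierarchy}
A random hierarchy with $\Ex\,R_{\lev(e)}=O(w(e)\log n)$ for every edge $e$ can be sampled in polynomial time. For unit weights the time is $O(m\log n)$.
\end{lemma}

\begin{proof}
For $k=h-1,\dots,0$, we partition each $X\in\cP_{k+1}$ as follows. Put $w_k(e)=0$ if $w(e)<R_k/(2n)$, and $w_k(e)=w(e)$ otherwise. Order $X$ uniformly at random as $v_1,v_2,\dots$. In round $j$, do nothing if $v_j$ has already been removed. Otherwise draw $\xi_j\in[0,1]$ with density proportional to $\exp(-\lambda_j\xi)$, where $\lambda_j=2\ln(j+1)$. In the graph induced by the remaining vertices of $X$, remove the closed $w_k$-ball of radius $(1+\xi_j)R_k/4$ around $v_j$, and make it a part of $\cP_k$ with center $v_j$.

A shortest path from the center stays inside the ball, and restoring its true weights adds at most $R_k/2$. So each part has radius at most $R_k$. For $k=0$ the parts are singletons. For unit weights we have $w_k=w$ for all $k<h$, and each of the $O(\log n)$ partitions takes time $O(m)$ by breadth-first search.

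Fix an edge $e$ with an end $x$. Let $X_k$ be the part of $\cP_k$ containing $x$, and put $X_{-1}=\{x\}$. Condition on $\cP_{k+1}$, and let $J$ be the round in which $x$ is removed from $X_{k+1}$.

First we bound $J$. For $j\le J$, let $b_j$ count the vertices within $w_k$-distance $R_k/4$ of $x$ in the graph remaining before round $j$. None of them is among $v_1,\dots,v_{j-1}$. Given the earlier rounds, $v_j$ is one of them with probability at least $b_j/|X_{k+1}|$, and in that case $J=j$. Since $b_j$ is nonincreasing,
\[
1=\sum_j\Pr[J=j]\ \ge\ \frac{\Ex\big[\sum_{j\le J}b_j\big]}{|X_{k+1}|}\ \ge\ \frac{\Ex[Jb_J]}{|X_{k+1}|}.
\]
The graph $G[X_{k-1}]$ has diameter at most $R_k/4$ and is still present before round $J$, so $|X_{k-1}|\le b_J$. Jensen's inequality gives
\begin{equation}
\label{eq:J}
\Ex\ln J\le\Ex\ln\frac{|X_{k+1}|}{|X_{k-1}|}.
\end{equation}

Next, let $A_k$ be the event that the ends of $e$ lie in one part of $\cP_{k+1}$ and in different parts of $\cP_k$. Consider a round $j$ at whose start $v_j$ and both ends of $e$ remain in $X_{k+1}$, and condition on $v_j$ and the earlier rounds. There is a threshold $a$, possibly infinite, such that the ball contains an end of $e$ exactly when $\xi_j\ge a$. It contains just one end only if $a\le\xi_j<a+\eta$, where $\eta=4w_k(e)/R_k$. The density of $\xi_j$ at $\xi\in[0,1]$ equals
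\[
\lambda_j\Big(\Pr[\xi_j\ge\xi]+\frac1{\exp(\lambda_j)-1}\Big).
\]
So this round separates the ends with probability at most $\eta\lambda_j\big(\Pr[\xi_j\ge a]+1/(j(j+2))\big)$.

Sum over the rounds. The first round that removes an end of $e$ is at most $J$, the sequence $\lambda_j$ is increasing, and $\sum_j\lambda_j/(j(j+2))$ converges. Hence $A_k$ has conditional probability at most $\eta(\Ex\lambda_J+O(1))$. Using \eqref{eq:J} and removing the conditioning, we obtain
\begin{equation}
\label{eq:separate}
\Pr[A_k]\le\frac{4w_k(e)}{R_k}\Big(2\,\Ex\ln\frac{|X_{k+1}|}{|X_{k-1}|}+O(1)\Big).
\end{equation}

Finally, $\lev(e)\ge1$, and if $\lev(e)=k+1$ then either $R_k<w(e)$ or $A_k$ occurs. The event $A_k$ is impossible when $R_k>2nw(e)$. Thus
\[
\Ex\,R_{\lev(e)}\le8w(e)+\sum_{k<h:\ w(e)\le R_k\le2nw(e)}8R_k\Pr[A_k].
\]
The sum has $O(\log n)$ terms. The logarithms in \eqref{eq:separate} are nonnegative, and their sum over all $k$ is at most $2\ln n$. The lemma follows.
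\end{proof}

\begin{lemma}
\label{lem:wf}
From a hierarchy one can compute in polynomial time a weakly fundamental basis with the following properties. The levels of the pivots are nondecreasing, $w(Z_j)\le3R_{\lev(e_j)}$ for all $j$, and the cycles with pivots of level at most $k$ span all even sets of edges of level at most $k$. For unit weights the time is $O(m\log n+\sum_jR_{\lev(e_j)})$.
\end{lemma}

\begin{proof}
We insert the edges one at a time, in order of level. Whenever the ends of a new edge are already connected, we record a cycle made of this edge, as pivot, and of earlier edges. At all times the recorded cycles form a basis of the binary cycle space of the current graph. It remains to choose the order within a level, and the cycles, so that the weight bound holds.

For $X\in\cP_k$, let $T_X$ be a shortest-path tree of $G[X]$ rooted at the center $z$. Its edges have level at most $k$. So the parts of $\cP_k$ are exactly the components of the graph of edges of level at most $k$.

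To insert the edges of level $k\ge1$ inside $X$, first visit the vertices $v\ne z$ of $T_X$ in preorder. Insert the tree edge from $v$ to its parent $p$, unless it is already present. Let $Y\in\cP_{k-1}$ contain $v$, and let $y$ be the first vertex of $Y$ in the preorder. If $y=v$, then $Y$ was a component before the insertion and $p\notin Y$, so no cycle arises. If $y\ne v$, walk from $p$ to $z$ to $y$ in $T_X$, and then from $y$ to $v$ in $T_Y$. This walk uses only earlier edges. Erasing its loops and adding the new edge gives a cycle of weight at most $2R_k+2R_{k-1}\le3R_k$.

All of $T_X$ is now present. Insert the other edges of level $k$ inside $X$, and record their fundamental cycles with respect to $T_X$. These also have weight at most $3R_k$. For unit weights, the trees cost $O(m)$ per level, and a cycle recorded at level $k$ costs $O(R_k)$.
\end{proof}

\begin{thmC}
There is a randomized polynomial-time algorithm which, given $G$ and $w$, always returns a lattice cycle basis, and the expected weight of this basis is $O(\ell_\Q(G,w)\log n)$. For unit weights it writes out the basis in expected time $O(m+\ell_\Q(G)\log n)$.
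\end{thmC}

\begin{proof}
Every loop belongs to every rational cycle basis. In linear time, output and delete the loops, and delete the bridges. The remaining lattice is the direct sum of the lattices of the components, and $\ell_\Q$ is additive over them. We may therefore assume that $G$ is connected with no loops or bridges. For unit weights this gives $m\le\ell_\Q(G)$, since a basis must cover every edge. Scale the weights so that the smallest is $1$.

Apply Lemma \ref{lem:hierarchy}, Lemma \ref{lem:wf} and Proposition \ref{prop:extension} in turn, and put $D_j=3R_{\lev(e_j)}$. If $k$ is the largest level of an edge of a cycle $C$, then $C$ is a sum of cycles $Z_j$ with pivots of level at most $k$. Hence $D_{j(C)}\le3R_k$. Let $\cO$ be a fixed rational cycle basis of minimum weight. Lemmas \ref{lem:charge} and \ref{lem:hierarchy} give
\[
\Ex\,D\le3\sum_{C\in\cO}\sum_{e\in C}\Ex\,R_{\lev(e)}=O(\ell_\Q(G,w)\log n).
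\]
The output has weight at most $2D$. Since $r_j-r_{j-1}\ge1$ for every $j$, the running time for unit weights is $O(m\log n+D)$.
\end{proof}

\begin{remark}
Lemma \ref{lem:charge} also applies to the fundamental cycles of a spanning tree $T$, sorted by weight, with $D_j=w(Z_j)$. The output is then semi-fundamental, because $Z_{i(s)}$ and $Z_j$ share the edge $f_s$. Its weight is at most $2\sum_{C\in\cO}\sum_{e\in C\setminus T}w(\ci(e,T))$. A recent preprint of Hajiaghayi \cite{Haj} constructs, in deterministic polynomial time, a distribution on at most $m$ spanning trees under which the ends of every edge $e$ have expected tree distance $O(w(e)\log n)$. Given that result, trying each of these trees achieves the weight bound of Theorem \ref{thm:approx} deterministically, with a semi-fundamental basis. Nothing else in this paper depends on \cite{Haj}.
\end{remark}

\section{Lower Bounds for Shortest Bases}
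\label{sec:limits}

Our hardness proof encodes the following question about integer matrices in the short cycles of a graph.

\begin{lemma}
\label{lem:minor}
Given a nonnegative integer matrix $A$ of size $(N+1)\times(2N+1)$ and rank $N+1$, with entries in binary, it is NP-hard to decide whether some $N+1$ columns have determinant $\pm1$.
\end{lemma}

\begin{proof}
We reduce from \textsc{Subset Sum} \cite{GJ}, with positive integers $a_1,\dots,a_N$ and target $b$. Let $\varepsilon_0,\dots,\varepsilon_N$ be the unit vectors. Take as columns the $N$ pairs $\varepsilon_i$, $\varepsilon_i+3a_i\varepsilon_0$ for $1\le i\le N$, and the vector $\varepsilon_1+\dots+\varepsilon_N+(3b+1)\varepsilon_0$. A choice of $N+1$ columns containing a whole pair has determinant divisible by $3$. Every other choice consists of the last column and one column from each pair. Its determinant is $\pm(3b+1-3\sum_{i\in I}a_i)$, where $I$ records the pairs whose second member was chosen. This is $\pm1$ exactly when $\sum_{i\in I}a_i=b$.
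\end{proof}

\begin{thmD}
For infinitely many $n$ there is a graph with $\ell_\Z(G)=\Omega(\ell_\Q(G)\log n)$. Deciding whether $\ell_\Z(G)$ is at most a given integer is NP-complete, even for simple bipartite graphs.
\end{thmD}

\begin{proof}
For infinitely many $n$ there is a connected cubic graph of girth $\Omega(\log n)$ \cite{ES}. Replace each of its edges by three parallel edges. The $9n/2$ cycles of length $2$ form a rational cycle basis, so $\ell_\Q(G)=9n$. Modulo $2$ they span a space of dimension $3n$, whereas a lattice cycle basis must span the binary cycle space, of dimension $7n/2+1$. It therefore has more than $n/2$ other cycles, each of length $\Omega(\log n)$. This proves the first assertion.

The decision problem is in NP, since a proposed basis can be compared with the basis of Theorem \ref{thm:explicit} by linear algebra. For hardness, let $A$ be as in Lemma \ref{lem:minor}.

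\smallskip
\emph{A system of equations.} We build equations $x+y+z=0$ in \emph{main}, \emph{null} and \emph{auxiliary} variables. Start with one main variable for each column of $A$, and allow three operations.
\begin{itemize}
\item To \emph{negate} $u$, introduce a null variable $o$, an auxiliary variable $u'$, and the equation $u+o+u'=0$.
\item To \emph{add} $u$ and $v$, possibly equal, negate $u$ once to get $u'$ and negate $v$ three times in succession to get $v'$. Introduce an auxiliary variable $s$ and the equation $u'+v'+s=0$.
\item To \emph{test} $u$, introduce two null variables $o,o'$ and the equation $u+o+o'=0$.
\end{itemize}
With the null variables set to zero, the equations other than tests express each auxiliary variable as an integer linear form in the main variables. By repeated doubling and addition, polynomially many operations produce a variable for the form given by each row of $A$. Test these $N+1$ variables.

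Let $\Gamma$ be the graph on the variables obtained by adding a triangle for each equation. A negation or a test attaches a triangle at a single old vertex. The last equation of an addition attaches one at two vertices that were at distance at least $4$. Thus $\Gamma$ is simple, and its only triangles are those of the equations.

\smallskip
\emph{The graph.} Represent the variables $x$ by disjoint paths $Q_x$, of length $1$, $2$ or $3$ according as $x$ is null, main or auxiliary. For each equation, join its three paths into a cycle by three new paths of length $12$, called \emph{connectors}. This \emph{equation cycle} has length at most $45$. The connectors on any cycle of the resulting graph trace a closed trail in $\Gamma$. So every other cycle uses at least four connectors, and has length at least $48$.

Call the paths $Q_x$ and the single edges of the connectors \emph{segments}. To obtain $G$, add an apex vertex, join it to each vertex that is an end of a segment by a new path of length $22$, and replace every edge of these new paths by three parallel edges. An \emph{apex cycle} of a segment is a cycle through the apex that contains this segment and no other. Its length is $44$ plus the length of the segment.

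The cycles of $G$ of length at most $45$ are the cycles of length $2$, the equation cycles, and the apex cycles of segments of length $1$. The cycles of length $46$ are the apex cycles of main variables, and the cycles through the apex whose segments are exactly two segments of length $1$.

\smallskip
\emph{The lattice.} Let $\pi$ map a vector of $L(G)$ to its values on the segments. Apex cycles map to the unit vectors, so $\pi$ is onto the lattice of all integer vectors indexed by segments. The triples of parallel edges are arranged in a tree, so a vector in $\ker\pi$ has even sum on each triple. The vectors $(1,1,0)$, $(1,0,1)$ and $(0,1,1)$ form a basis of the integer triples with even sum. Hence the cycles of length $2$ form a basis of $\ker\pi$.

Let $\cS$ consist of the cycles of length $2$, the equation cycles, and one apex cycle for each segment of length $1$. Each equation other than a test introduces one auxiliary variable, with coefficient $1$. So the members of $\cS$ other than the tests are independent, and the quotient of $L(G)$ by them is $\Z^{2N+1}$. In this quotient, the apex cycles of the main variables map to the unit vectors, and the tests map to the rows of $A$.

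It follows that $\cS$ is independent and that $r(G)=|\cS|+N$. For each $k\le45$, the members of $\cS$ of length at most $k$ span all cycles of length at most $k$. Moreover, $\cS$ extends to a rational cycle basis by $N$ apex cycles of main variables. The greedy algorithm for matroids now gives
\[
\ell_\Q(G)=\sum_{C\in\cS}|C|+46N,
\]
and we take this number as the threshold.

In any rational cycle basis of this minimum length, the members of length at most $k$ span all cycles of length at most $k$, for every $k$. Such a basis therefore consists of all cycles of length $2$, one cycle with the same image under $\pi$ as each other member of $\cS$, and apex cycles of $N$ distinct main variables. A family of this form is a lattice cycle basis exactly when the rows of $A$ and the $N$ corresponding unit vectors form a basis of $\Z^{2N+1}$. This holds exactly when the other $N+1$ columns of $A$ have determinant $\pm1$. Hence $\ell_\Z(G)$ is at most the threshold if and only if $A$ has such columns.

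Finally, subdividing every edge once makes $G$ simple and bipartite. It preserves lattice cycle bases and doubles their lengths.
\end{proof}

\section{Applications to Linear Hulls}
\label{sec:hulls}

For a field $F$, the \emph{linear hull} of the cycles is the span of their incidence vectors in $F^E$. Let $\ell_F(G,w)$ be the least weight of a family of cycles that is a basis of this space. The passage from lattice bases to bases of linear hulls was observed in \cite[Thm.~6]{ACDG}, and it transfers our bounds as follows.

\begin{corollary}
Let $F$ be a field of characteristic other than $2$. Every lattice cycle basis is a basis of the linear hull over $F$, and
\[
\ell_\Q(G,w)\le\ell_F(G,w)\le\ell_\Z(G,w)=O(\ell_\Q(G,w)\log n).
\]
Writing out a basis of cycles for this hull takes time $\Theta(m+n^2)$ in the worst case, for $m\ge2n$. The single basis produced by Theorem \ref{thm:approx} has expected weight within a factor $O(\log n)$ of the minimum for all such fields.
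\end{corollary}

\begin{proof}
By Proposition \ref{prop:lattice}, the hull consists of vectors that vanish on bridges and are constant on series classes, and it contains $2\chi_K$ for every series class $K$. Since $2$ is invertible in $F$, its dimension is $r(G)$. A lattice cycle basis spans the hull and has $r(G)$ members, so it is a basis over $F$. Conversely, $r(G)$ cycles that are independent over $F$ have a maximal minor which is a nonzero integer, so they form a rational cycle basis. This gives the two inequalities, and the remaining assertions follow from Theorems \ref{thm:explicit} and \ref{thm:approx}.
\end{proof}

\end{document}
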